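\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bx}{\mathbf x}
\newcommand{\cH}{\mathcal H}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Gaussian fluctuations at fixed disorder for a directed polymer in a conserved random field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

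\begin{abstract}
Shen, Song, Sun and Xu showed that a directed polymer among Poisson random walks on $\mathbb Z$ converges, in a weak disorder limit, to a stochastic heat equation whose noise has the heat kernel as its covariance. We study this equation at large times and at an arbitrary fixed coupling $\beta$. For the initial condition $e^{hx}$ and all but countably many $h$, the variance of the free energy at time $t$, divided by $t$, converges to $\beta^2/|v|$, where $v$ is the velocity of the polymer. The velocity is nonzero once $|h|$ exceeds a constant multiple of $\beta^{2/3}$. The fluctuations are then Gaussian, and to leading order they are a linear functional of the initial density of the environment.

For every $h$ the variance grows at least linearly, so the model is not in the KPZ class. For flat initial data we also show that exponential concentration fails on every scale $t^\chi$ with $\chi<2/3$.
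\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a directed polymer in dimension $1+1$ with independent disorder, KPZ statistics can be reached by two successive limits. A weak disorder limit gives the stochastic heat equation (SHE) with space-time white noise \cite{AKQ}. At large times, the logarithm of its fundamental solution has Tracy--Widom fluctuations of order $t^{1/3}$ \cite{ACQ}.

Shen, Song, Sun and Xu \cite{SSSX} took the first limit in an environment with a conservation law, the occupation field of a Poisson system of independent walks. They obtained the Stratonovich equation
\begin{equation}\label{spde}
\partial_tu=\tfrac12\Delta u+\beta u\,\Xi,\qquad \E[\Xi(t,x)\Xi(s,y)]=p_{|t-s|}(x-y),
\end{equation}
where $p_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$. We have absorbed the particle density into $\beta>0$. The noise $\Xi$ is the gradient of the stationary Edwards--Wilkinson field, which describes the equilibrium density fluctuations of diffusive particle systems. Related limits for the exclusion process in dimensions three and two were later proved in \cite{EH,EHX}. The present paper concerns the second limit, $t\to\infty$ in \eqref{spde} with $\beta$ fixed.

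Earlier quenched results at fixed coupling in conservative environments concern the Lyapunov exponent, see for instance \cite{DGRS,GHM}. We know of no earlier limit law for the free energy in such an environment. The closest results are for potentials that do not depend on time. For those, Nolen \cite{Nol}, \v Cern\'y and Drewitz \cite{CD}, and Drewitz and Schmitz \cite{DS} proved central limit theorems for fronts, or for the logarithm of the solution, above a critical velocity. In a static potential the free energy can be written, after a Laplace transform in time, as a sum of contributions from successive sites. There is no such decomposition for \eqref{spde}, since the polymer also chooses when to cross each site. Central limit theorems for the Poisson field sampled along an independent biased walk, without a Gibbs weight, are proved in \cite{HRS}. Interfaces driven by a second, autonomous field have been studied in physics, see \cite{DBBR}.

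\begin{definition}(The environment.)
Let $\cH$ be the completion of $C_c^\infty(\R^2)$ for the inner product
\[
(\varphi,\psi)=\iint\varphi(t,x)\psi(s,y)\,p_{|t-s|}(x-y)\,dt\,dx\,ds\,dy,
\]
with norm $\|\cdot\|$, and let $\Xi$ be an isonormal Gaussian process on $\cH$ under $\P$. For a continuous path $\gamma$ on a compact interval, put $\nu_\gamma=dt\,\delta_{\gamma_t}(dx)$. These measures and their restrictions belong to $\cH$, as limits of their mollifications. So do the measures $\delta_r\otimes1_I$, for a time $r$ and a bounded interval $I$. If $\gamma$ has duration $t$, then
\begin{equation}\label{norm}
\|\nu_\gamma\|^2=\iint p_{|r-s|}(\gamma_r-\gamma_s)\,dr\,ds\le\kappa t^{3/2},\qquad\kappa:=\frac8{3\sqrt{2\pi}},
\end{equation}
with equality for constant paths. The integrated initial density $W(x):=\int_0^x\Xi(0,y)\,dy$ is a standard two-sided Brownian motion.
\end{definition}

\begin{definition}(Partition functions.)
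Let $\bE_{s,x}^{t,y}$ denote expectation for a Brownian bridge $B$ from $(s,x)$ to $(t,y)$. For $h\in\R$, set
\[
Z(s,x;t,y):=p_{t-s}(y-x)\,\bE_{s,x}^{t,y}\big[e^{\beta\Xi(\nu_B)}\big],\qquad u_h(t,x):=\int Z(0,y;t,x)\,e^{hy}\,dy.
\]
Thus $Z$ and $u_h$ are the Feynman--Kac solutions of \eqref{spde} with initial data a Dirac mass and $e^{hx}$. The solution constructed in \cite{SSSX} is $u_0$. Taking $h\ne0$ amounts to giving the Brownian motion a drift relative to the environment.
\end{definition}

We show in Proposition \ref{P:shape} that
\[
\Lambda(h):=\lim_{t\to\infty}t^{-1}\E\log u_h(t,0)
\]
exists and is finite, even and convex, with $\Lambda(h)\ge h^2/2$. In particular $\Lambda$ is differentiable outside a countable set. Put $h_c:=\max\{h\ge0:\Lambda(h)=\Lambda(0)\}$. By scaling, $h_c=c_*\beta^{2/3}$ for a constant $c_*\in[0,\infty)$. At a point of differentiability, $\Lambda'(h)\neq0$ if and only if $|h|>h_c$.

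\begin{theorem}[Gaussian fluctuations]\label{T:main}
Let $\beta>0$, let $\Lambda$ be differentiable at $h$, and put $v=\Lambda'(h)$. Let $F_t$ be either $\log u_h(t,0)$ or $\log Z(0,0;t,vt)$. Then
\begin{equation}\label{var}
\lim_{t\to\infty}\frac{\Var F_t}{t}=\frac{\beta^2}{|v|},
\end{equation}
where the limit is $+\infty$ if $v=0$. If $v\ne0$, then
\begin{equation}\label{lin}
\lim_{t\to\infty}\frac1t\,\E\Big[\Big(F_t-\E F_t-\frac\beta v\,W(vt)\Big)^2\Big]=0 .
\end{equation}
In that case $(F_t-\E F_t)/\sqrt t$ converges in law to $\mathcal N(0,\beta^2/|v|)$. Moreover, as $\e\downarrow0$,
\[
\sqrt\e\,\big(\log u_h-\E\log u_h\big)(t/\e,x/\e)\ \Longrightarrow\ H(t,x):=\frac\beta v\big(W(x+vt)-W(x)\big)
\]
in the sense of finite-dimensional distributions.
\end{theorem}

\begin{remark}
The limit solves the transport equation $\partial_tH=v\,\partial_xH+\beta W'$. By \eqref{lin}, all the randomness that enters the environment after time $0$ contributes only $o(\sqrt t)$ to the fluctuations. This parallels the theorem of Ferrari and Fontes \cite{FF} on the current of the stationary exclusion process away from the characteristic. Here we use no stationary measure for $u$, and no smallness of $\beta$.
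\end{remark}

The order of the variance does not require differentiability.

\begin{theorem}[Order of the variance]\label{T:order}
For all $\beta>0$ and $h\in\R$, we have $\liminf_{t\to\infty}t^{-1}\Var\log u_h(t,0)>0$. If $|h|>h_c$, then also $\limsup_{t\to\infty}t^{-1}\Var\log u_h(t,0)<\infty$.
\end{theorem}

The right side of \eqref{var} diverges as $v\to0$, which suggests a different behaviour for flat data. Balancing the cost $L^2/t$ of a displacement $L$ against the gain $tL^{-1/2}$ from a density fluctuation gives the Flory prediction $t^{3/5}$ for the fluctuations. The next theorem shows that this prediction cannot hold with exponential tails.

\begin{theorem}[The flat solution]\label{T:flat}
Let $\beta>0$ and $F_t=\log u_0(t,0)$.
\begin{itemize}
\item[(i)] If $s=s(t)\ge t^{7/8+\e}$ for some $\e>0$, then as $t\to\infty$,
\begin{equation}\label{tail}
\log\P(F_t-\E F_t\ge s)\sim-\frac{s^2}{2\beta^2\kappa t^{3/2}}.
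\end{equation}
\item[(ii)] Suppose that for some $\alpha\in(0,2]$, $\chi\in\R$ and $c,C>0$,
\begin{equation}\label{hyp}
\P(|F_t-\E F_t|\ge rt^\chi)\le Ce^{-cr^\alpha}\qquad\text{for all }t\ge1,\ r\ge0.
\end{equation}
Then $\chi\ge(1+\alpha)/(2+\alpha)$.
\end{itemize}
\end{theorem}

Gaussian concentration gives \eqref{hyp} with $\chi=3/4$ and $\alpha=2$. Hence the fluctuation exponent of the flat solution, defined through exponential moments as in \cite{Cha13}, lies in $[2/3,3/4]$.

\begin{remark}
We expect that $h_c=0$ and that $\Lambda$ is differentiable everywhere, so that \eqref{lin} would hold for every $h\ne0$. We prove neither statement, and we do not determine the order of the variance at $h=0$. The proofs use the Gaussian nature and the scaling of $\Xi$, and do not cover the lattice Poisson model at fixed temperature.
\end{remark}

\subsection{Outline of proof}\label{S:outline}

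We compute the covariance of the free energy with $W(vt)$, and then show that this one covariance accounts for the whole variance. The first input concerns the mean $e_t(x):=\E\log Z(0,0;t,x)$.

\begin{proposition}[Shape function]\label{P:shape}
The limit $f(v)=f(v;\beta):=\lim_{t\to\infty}e_t(vt)/t$ exists. It is finite, even and concave, with $f(v)\ge-v^2/2$ and $f(v)/|v|\to-\infty$ as $|v|\to\infty$. For $t\ge1$ the following hold.
\begin{itemize}
\item[(i)] We have $e_t(x)\le tf(x/t)+C\log(2+t+|x|)$ for all $x$, and $e_t(x)\ge tf(x/t)-C_Kt^{5/6}$ for $|x|\le Kt$.
\item[(ii)] With $\Lambda(h)=\sup_v(f(v)+hv)$,
\[
-C_ht^{5/6}\le\E\log u_h(t,0)-t\Lambda(h)\le C_ht^{3/4}\log(2t).
\]
\item[(iii)] We have $f(v;c^{3/2}\beta)=c^2f(v/c;\beta)$ for $c>0$, and $f$ has a locally Lipschitz derivative on $(0,\infty)$.
\end{itemize}
\end{proposition}

Fix $h$, and let $v_-\le v_+$ be the one-sided derivatives of $\Lambda$ at $h$. By convex duality, $[v_-,v_+]$ is the set of maximizers of $f(v)+hv$. Let $F$ be either the point-to-line or the point-to-point free energy:
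\begin{equation}\label{F}
F=\log\int Z(0,0;T,y)e^{hy}dy\qquad\text{or}\qquad F=\log Z(0,0;T,vT)+hvT,
\end{equation}
where $v\in[v_-,v_+]$ is fixed. In both cases $\E F=T\Lambda(h)+o(T)$.

\begin{proposition}[Covariance with the density]\label{P:cov}
Let $a<b$ satisfy $s[v_-,v_+]\subset(a,b)$ for all $s\in(0,1)$. Let $r\in\{0,T\}$ and $X=\Xi(\delta_r\otimes1_{[aT,bT]})$. Then $\Cov(F,X)=\beta T+o(T)$.
\end{proposition}

\begin{proposition}[Sharp variance bound]\label{P:upper}
If $v_->0$, then $\limsup_{T\to\infty}T^{-1}\Var F\le\beta^2/v_-$.
\end{proposition}

Proposition \ref{P:upper} is the main step. The variance is $\beta^2$ times an average of $(\nu_\gamma,\nu_{\gamma'})$, where $\gamma$ and $\gamma'$ are polymers in correlated copies of the environment. For two lines of slope $v>0$ at distance $d\ll T$, this inner product is about $(1+e^{-2vd})T/v$. The term $T/v$ arises because the two paths cross the same conserved mass, at different times. The other term arises from close encounters, and the Poincar\'e inequality cannot remove it.

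We remove the close encounters by hypercontractivity and the averaging trick of Benjamini, Kalai and Schramm \cite{BKS}, in the semigroup form of \cite{Cha14}. See \cite{AZ} for this method in short-range polymers, and \cite{BSS} for a recent polynomial improvement in first passage percolation. The method gains a factor $\log T$, so we need the energy $\|\nu_\gamma\|^2$ of the polymer to be $o(T\log T)$ on average, whereas \eqref{norm} gives only $T^{3/2}$. We obtain this by proving that the polymer is ballistic on every time interval longer than $C\log^2T$, and on most intervals of length $\log T$. No curvature assumption on $f$ is needed.

\begin{proof}[Proof of Theorems \ref{T:main} and \ref{T:order}]
The law of $\Xi$ is invariant under translations and under reflections of time or space. We may therefore assume $h\ge0$. The reflection $t\mapsto T-t$ turns $\log u_h(T,0)$ into the first variable in \eqref{F}, and the time slice $r=0$ into $r=T$.

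Let $(a,b)$ contain $0$ and $[v_-,v_+]$. Since $\Var X=(b-a)T$, Proposition \ref{P:cov} and the Cauchy--Schwarz inequality give
\[
\liminf_{T\to\infty}T^{-1}\Var F\ge\beta^2/(b-a).
\]
If $h>h_c$ then $v_->0$, so this bound and Proposition \ref{P:upper} prove Theorem \ref{T:order}. If $v_-=v_+=0$, we let $b-a\to0$ and obtain \eqref{var}.

If $v_-=v_+=v>0$, take $a=0$ and $b=v$. The two propositions give
\[
\Var\Big(F-\frac\beta vX\Big)\le\frac{\beta^2T}v-2\,\frac\beta v\,\beta T+\frac{\beta^2}{v^2}\,vT+o(T)=o(T).
\]
This is \eqref{lin}. The remaining assertions follow from \eqref{lin} and its translates in space.
\end{proof}

Section \ref{S:conc} contains concentration estimates, which are used in Section \ref{S:shape} to prove Proposition \ref{P:shape}. Section \ref{S:paths} establishes the path estimates and Proposition \ref{P:cov}. Proposition \ref{P:upper} is proved in Section \ref{S:var}, and Theorem \ref{T:flat} in Section \ref{S:flat}. Appendix \ref{A:gauss} states the standard Gaussian facts that we use, and Appendix \ref{A:heat} proves two heat kernel estimates.

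Constants $c,C$, and those implicit in $\lesssim$, may depend on $\beta$ and other fixed parameters, but not on times or spatial points. We write $\|\cdot\|_q$ for the norm of $L^q(\P)$.

\section{Concentration of partition functions}\label{S:conc}

Here we control the fluctuations of partition functions uniformly in their endpoints. A jointly measurable version of $\Xi(\nu)$ is obtained by expanding $\nu$ in an orthonormal basis of $\cH$. Let $\Phi$ be the standard normal distribution function and $D$ the Malliavin derivative.

\begin{lemma}\label{L:basic}
Let $\bP$ be a finite nonzero measure, and $\nu$ a measurable $\cH$-valued map with $\|\nu\|\le R$. Put $G=G_\beta=\log\int e^{\beta\Xi(\nu)}d\bP$, and let $\langle\cdot\rangle$ be the corresponding Gibbs average.
\begin{itemize}
\item[(a)] $G\in\mathbb D^{1,2}$ and $DG=\beta\langle\nu\rangle$.
\item[(b)] $\P(\pm(G-\E G)\ge r)\le\exp(-r^2/(2\beta^2R^2))$ for $r\ge0$.
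\item[(c)] The function $r\mapsto\Phi^{-1}(\P(G\le r))$ is concave.
\item[(d)] If $\bP$ is a probability measure, then $0\le\E G\le\beta^2R^2/2$, and for every event $A$,
\begin{equation}\label{CS}
\langle1_A\rangle\le\bP(A)^{1/2}\exp\big(\tfrac12G_{2\beta}-G_\beta\big).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Project $\nu$ onto the first $n$ basis vectors. The resulting variable $G^{n}$ is a smooth, convex, $\beta R$-Lipschitz function of $n$ independent standard normal variables. By dominated convergence, $e^{G^n}$ and its derivative converge in every $L^q$, and Jensen's inequality bounds the negative moments of $e^{G^n}$ uniformly. Hence $G^n\to G$ and $DG^n\to\beta\langle\nu\rangle$ in $L^2$. This gives (a), and (b) and (c) follow from (G1) and (G2) of Appendix \ref{A:gauss}. Part (d) follows from the Jensen and Cauchy--Schwarz inequalities.
\end{proof}

Now let $\bP$ be a finite nonzero measure on continuous paths on a fixed interval of length $t\ge1$. For $\bx=(x,y)\in\R^2$, let $\ell_\bx$ be the linear path from $x$ to $y$ on that interval, and set
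\[
G(\bx):=\log\int e^{\beta\Xi(\nu_{\gamma+\ell_\bx})}\,\bP(d\gamma).
\]

\begin{lemma}\label{L:holder}
For $q\ge2$, we have $\|G(\bx)-G(\bx')\|_q\lesssim\sqrt q\,t^3|\bx-\bx'|^{1/4}$, uniformly in $\bP$.
\end{lemma}

\begin{proof}
We may normalize $\bP$. Write $\nu,\nu'$ for the two occupation measures. By Lemma \ref{L:cont}, $\|\nu-\nu'\|\le d:=Ct^{5/8}|\bx-\bx'|^{1/4}$. Lemma \ref{L:basic} gives $\|G(\bx)\|_q\lesssim\sqrt q\,t^{3/2}$, which suffices if $d\ge1$.

If $0<d<1$, let $\tilde G$ be the log-partition function built from $\nu'+(\nu-\nu')/d$. This vector has norm at most $\sqrt\kappa\,t^{3/4}+1$, so $\|\tilde G\|_q\lesssim\sqrt q\,t^{3/2}$. By convexity,
\[
G(\bx)-G(\bx')\le d\,\big(\tilde G-G(\bx')\big).
\]
Exchanging $\bx$ and $\bx'$ completes the proof.
\end{proof}

By Kolmogorov's criterion, $G(\cdot)$ has a continuous version, which we always use. Endpoints of polymers will either be deterministic or have a density. The choice of version therefore does not affect the Chapman--Kolmogorov identity for $Z$ or the Markov property of polymer measures.

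\begin{lemma}[Uniform concentration]\label{L:unif}
Let $A$ be $\R^2$ or its diagonal, and let $\sigma\ge1$, $\alpha\in(0,2]$. Suppose that $\P(|G(\bx)-\E G(\bx)|\ge\sigma r)\le Ce^{-cr^\alpha}$ for all $\bx\in A$ and $r\ge0$. Then there is a random variable $U\ge0$ with $\P(U\ge r)\le C'e^{-c'r^\alpha}$ such that
\[
|G(\bx)-\E G(\bx)|\le\sigma\big(U+C'\log^{1/\alpha}(2+t+|\bx|)\big)\qquad\text{for all }\bx\in A.
\]
The constants $c',C'$ depend only on $c,C,\alpha,\beta$. The hypothesis always holds with $\sigma=t^{3/4}$ and $\alpha=2$.
\end{lemma}

\begin{proof}
Cut $\R^2$ into squares of side $t^{-12}$. By Lemma \ref{L:holder} and dyadic chaining, the oscillation of $G-\E G$ on one square has $L^q$ norm $\lesssim\sqrt q$ for $q\ge16$. Hence the supremum of $|G-\E G|$ over the points of $A$ in one square obeys the assumed tail bound, with other constants. There are $O(4^jt^{24})$ squares at distance of order $2^j$ from the origin. For these, use the threshold $\sigma(r+K\log^{1/\alpha}(2+t+2^j))$. If $K$ is large, a union bound over all squares gives the claim. The last assertion follows from \eqref{norm} and Lemma \ref{L:basic}(b).
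\end{proof}

Taking for $\bP$ the law of a Brownian bridge from $0$ to $0$, we find that
\begin{equation}\label{crude}
0\le e_t(x)-\log p_t(x)\lesssim t^{3/2},
\end{equation}
that $e_t$ is continuous, and that
\begin{equation}\label{window}
|e_t(x+z)-e_t(x)|\lesssim1\qquad\text{if }|z|\le(2+t+|x|)^{-12}.
\end{equation}
Also, for each $s$ and $t\ge1$ there is $U$ with $\P(U\ge r)\le Ce^{-cr^2}$ such that for all $x,y$,
\begin{equation}\label{p2p}
|\log Z(s,x;s+t,y)-e_t(y-x)|\le t^{3/4}\Big(U+C\sqrt{\log(2+t+|x|+|y|)}\Big).
\end{equation}

\section{The shape function}\label{S:shape}

The proof of Proposition \ref{P:shape} relies on a coarse-graining bound, which will be used again in Section \ref{S:paths}. It requires no independence between different time intervals.

\begin{lemma}[Coarse graining]\label{L:block}
Let $\tau\ge1$, and let $w$ be measurable with $|w(z)|\le K(\tau+|z|)$. For a Brownian motion $B$ on $[0,n\tau]$ started at $0$, put
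\[
a_n:=\E\log\bE\Big[\exp\Big(\beta\Xi(\nu_B)+\sum_{i=1}^nw(B_{i\tau}-B_{(i-1)\tau})\Big)\Big].
\]
Then $a_n\le n\big(\sup_z(e_\tau(z)+w(z))+C_K\tau^{3/4}\log(2\tau)\big)$.
\end{lemma}

\begin{proof}
For $n=1$, insert \eqref{p2p} into $\int Z(0,0;\tau,z)e^{w(z)}dz$ and take out the factor $e^{\tau^{3/4}U}$. Let $K'$ be large. The range $|z|\le K'\tau^2$ gives the asserted bound. Outside this range the remaining integrand is at most $e^{-z^2/4\tau}$, by \eqref{crude}. That contribution is negligible, since $e_\tau(0)+w(0)\ge-C_K\tau$.

Now let $n=k+l$ with $k,l\ge1$, and put $t=n\tau$. Let $\langle\cdot\rangle$ be the weighted Gibbs average for the first $k$ blocks. Let $Y(x)$ be the centered log-partition function of the last $l$ blocks, started from $x$. By the Markov property and stationarity,
\begin{equation}\label{split}
a_n=a_k+a_l+\E\log\big\langle e^{Y(B_{k\tau})}\big\rangle.
\end{equation}
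Lemma \ref{L:unif} gives $Y(x)\le t^{3/4}U+Ct^{3/4}\log(2t)+|x|/t^2$. By Jensen's inequality and Lemma \ref{L:basic}(d),
\[
\E\log\big\langle e^{|B_{k\tau}|/t^2}\big\rangle\le t^{-2}\,\E\log\big\langle e^{|B_{k\tau}|}\big\rangle\le t^{-2}(Ct^{3/2}+C_Kt)\le C_K.
\]
Hence $a_n\le a_k+a_l+C_Kn^{7/8}\tau^{3/4}\log(2\tau)$. For $k=\lfloor n/2\rfloor$ we have $k^{7/8}+l^{7/8}\ge(1+c)n^{7/8}$. Induction on $n$ now gives
\[
a_n\le na_1+C_K'(n-n^{7/8})\,\tau^{3/4}\log(2\tau).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:shape}]
\emph{Existence.} Restrict the Chapman--Kolmogorov integral to a small window, and use Jensen's inequality and \eqref{window}. For $s,t\ge1$ this gives
\begin{equation}\label{super}
e_{s+t}(x+y)\ge e_s(x)+e_t(y)-C\log(2+s+t+|x|+|y|).
\end{equation}
In the same way,
\begin{equation}\label{lowerline}
\E\log u_h(t,0)\ge e_t(x)+hx-C_h\log(2+t+|x|).
\end{equation}
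Fekete's lemma remains valid with a logarithmic error \cite{Ham}, so $f(v)$ exists in $[-v^2/2,\infty]$. It is even by symmetry and concave by \eqref{super}. Iterating \eqref{super} with $s=t$ and $x=y$ gives the upper bound in (i).

Apply Lemma \ref{L:block} with $w(z)=hz$, so that $a_n=\E\log u_h(n\tau,0)$. Using \eqref{lowerline} and letting $n\to\infty$, we obtain for $|h|\le K$
\begin{equation}\label{dual}
\tau\sup_v(f(v)+hv)\le\max_z(e_\tau(z)+hz)+C_K\tau^{3/4}\log(2\tau).
\end{equation}
Thus $\sup_v(f(v)+hv)$ is finite for every $h$, and we denote it by $\Lambda(h)$. It follows that $f$ is finite and that $f(v)/|v|\to-\infty$.

This decay and the upper bound in (i) show that, if $|\omega(v)|\le K(1+|v|)$, then
\begin{equation}\label{supw}
\sup_z\big(e_\tau(z)+\tau\omega(z/\tau)\big)\le\tau\sup_v\big(f(v)+\omega(v)\big)+C_K\log(2\tau).
\end{equation}
Together with Lemma \ref{L:block} for $n=1$, this gives the upper bound in (ii).

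\emph{Lower bounds.} We use a convex hull argument in the spirit of Alexander \cite{Ale}. Let $|v|\le K$, let $t$ be large, and put $\tau=t^{4/5}$. Consider the maximizers of $e_\tau(z)+hz$. By \eqref{crude} and the upper bound in (i), there is $K'$, independent of $\tau$, such that they lie to the right of $K\tau$ for $h=K'$ and to the left of $-K\tau$ for $h=-K'$. They are $O(\tau)$ for $|h|\le K'$.

The set of $h\in[-K',K']$ having a maximizer $\le v\tau$ is closed and nonempty. So is the set having a maximizer $\ge v\tau$. These sets cover the interval, so some $h$ has maximizers $z_1\le v\tau\le z_2$.

Concatenate $n=\lfloor t/\tau\rfloor-1$ blocks of duration $\tau$ with displacements $z_1$ or $z_2$, chosen so that the total displacement is $vt+O(\tau)$. One more block, of duration in $[\tau,2\tau)$, reaches $(t,vt)$ and contributes at least $-C\tau$, by \eqref{crude}. From \eqref{super} and \eqref{dual},
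\[
e_t(vt)\ge t\big(\Lambda(h)-hv\big)-Cn\tau^{3/4}\log t-C\tau\ge tf(v)-C_Kt^{5/6}.
\]
This completes (i). The lower bound in (ii) follows from \eqref{lowerline}.

\emph{Regularity.} Stretching time by $c^2$ and space by $c$ multiplies $(\nu_\gamma,\nu_{\gamma'})$ by $c^3$. With Brownian scaling, this gives the identity in (iii). In particular,
\[
f(v;\beta)=v^2f(1;\beta v^{-3/2})\qquad(v>0).
\]
The function $f(1;\cdot)$ is finite and convex on $(0,\infty)$. On a compact interval it is therefore a supremum of affine functions with bounded coefficients. So on a compact subinterval of $(0,\infty)$, $f(\cdot\,;\beta)$ is a supremum of functions $c_1v^2+c_2v^{1/2}$ with bounded $c_1,c_2$. Hence $f(v)+Cv^2$ is convex there for some $C$. Since $f$ is also concave, it has a Lipschitz derivative there.
\end{proof}

The use of a continuous transformation of the model to obtain regularity of its shape function appears in \cite{BD}, where the transformation is a shear.

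\section{Ballistic behaviour of the polymer}\label{S:paths}

Let $F$ be as in \eqref{F}, with $T$ large. Write $\langle\cdot\rangle$ for the corresponding polymer measure on paths $\gamma:[0,T]\to\R$, and put $\Q:=\E\langle\cdot\rangle$. A \emph{$\tau$-block} is an interval $[(i-1)\tau,i\tau]\subset[0,T]$, where $\tau$ is always of the form $2^{-j}T$. Let $\tau_1$ be the scale of this form in $[\log T,2\log T)$.

For a compact interval $J=[a,b]$ with $a<v_-\le v_+<b$, set
\[
S_\tau:=\sum_{i=1}^{T/\tau}\dist\big(\gamma_{i\tau}-\gamma_{(i-1)\tau},\,\tau J\big).
\]

\begin{lemma}\label{L:most}
There is $\vartheta>0$ such that $\E\log\langle e^{\vartheta S_{\tau_1}}\rangle=o(T)$. In particular $\Q[S_{\tau_1}]=o(T)$. In the point-to-line case, we also have $\E\log\langle e^{\vartheta S_T}\rangle=o(T)$.
\end{lemma}

\begin{proof}
Put $\omega(z)=hz+\vartheta\dist(z,J)$. For small $\vartheta>0$,
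\[
\sup(f+\omega)=\max\{\Lambda(h),\ \Lambda(h-\vartheta)+\vartheta a,\ \Lambda(h+\vartheta)-\vartheta b\}=\Lambda(h).
\]
In the point-to-line case, apply Lemma \ref{L:block} with $w(z)=\tau\omega(z/\tau)$, together with \eqref{supw}. For $\tau\in\{\tau_1,T\}$ this gives
\[
\E\big[F+\log\langle e^{\vartheta S_\tau}\rangle\big]\le T\Lambda(h)+o(T).
\]
In the point-to-point case, with $\tau=\tau_1$, we apply the lemma to all blocks but the last. The last block contributes at most
\[
\sup_x\big(\log Z(T-\tau,x;T,vT)+w(vT-x)\big).
\]
This has mean $O(\tau^{3/2})$ by stationarity, \eqref{crude} and \eqref{p2p}, so the same bound holds. It remains to subtract $\E F=T\Lambda(h)+o(T)$ and apply Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:cov}]
We first show that
\begin{equation}\label{LLN}
T^{-1}\sup_{t\le T}\dist\big(\gamma_t,\,t[v_-,v_+]\big)\to0\qquad\text{in $\Q$-probability.}
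\end{equation}
At multiples of $\tau_1$ this follows from Lemma \ref{L:most}, since $J$ can be taken arbitrarily close to $[v_-,v_+]$. For the other times we use \eqref{CS}, with $\bP$ the law of the Brownian motion with drift $h$, or of the bridge. By Proposition \ref{P:shape} and Lemma \ref{L:basic}(b), the exponential factor in \eqref{CS} is at most $e^{CT}$ with probability tending to one. The $\bP$-probability of an oscillation $\e T$ in some $\tau_1$-block is at most $CT\exp(-c\e^2T^2/\tau_1)$. This proves \eqref{LLN}.

By (G3) and Lemma \ref{L:basic}(a),
\[
\Cov(F,X)=\beta\int_0^T\Q\Big[\int_{aT}^{bT}p_{|t-r|}(\gamma_t-x)\,dx\Big]dt.
\]
The integrand lies in $[0,1]$. By \eqref{LLN}, it tends to $1$ at $t=sT$ for each $s\in(0,1)$. Dominated convergence concludes the proof.
\end{proof}

For the rest of this section and in the next, assume $v_->0$, and fix $J=[a,b]$ with $0<a<v_-$ and $b>v_+$. Given constants $C_0,C_1\ge1$, let $\tau_0$ be the dyadic scale in $[C_0\log^2T,2C_0\log^2T)$. We call a path \emph{regular} if
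\begin{itemize}
\item[(R1)] its slope over each $\tau_0$-block belongs to $J$;
\item[(R2)] for $\tau\in\{\tau_0,\tau_1\}$, we have $|\gamma_t-\gamma_s|\le C_1\sqrt{\tau\tau_0}$ whenever $|t-s|\le\tau$.
\end{itemize}
Here the slope over a block is the increment divided by the duration. A regular path satisfies
\begin{equation}\label{ballistic}
a(t-s)-L\le\gamma_t-\gamma_s\le b(t-s)+L\qquad(0\le s\le t\le T),
\end{equation}
where $L$ is a constant multiple of $\log^2T$.

\begin{lemma}[Regularity of polymer paths]\label{L:regular}
One can choose $C_0,C_1$ so that $\Q(\gamma\text{ is not regular})\le T^{-10}$ for all large $T$.
\end{lemma}

\begin{proof}
We pass from scale $T$ to scale $\tau_0$ by successive bisections, as in straightness estimates for geodesics \cite{New}. In the absence of a lower bound on the curvature of $f$, we track $\theta(z):=-f'(z)$ in place of the slope $z$.

\emph{Step 1: a deterministic estimate.} By Proposition \ref{P:shape}(iii), $\theta$ is nondecreasing and $M$-Lipschitz on $J$, for some $M$. It equals $h$ exactly on $[v_-,v_+]$. Hence
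\[
\eta:=\min\{1,\ h-\theta(a),\ \theta(b)-h\}>0.
\]
Let $z\in J$ satisfy $|\theta(z)-h|\le\eta/2$, and let $0<\delta<\eta/2$. As $d$ increases from $0$, the difference $\theta(z+d)-\theta(z-d)$ reaches $\delta$ before either of $z\pm d$ leaves $J$. Let $d_*$ be the first $d$ at which it does. Then
\begin{equation}\label{small}
|d|\le d_*\quad\Longrightarrow\quad z\pm d\in J\ \text{ and }\ |\theta(z\pm d)-\theta(z)|\le\delta.
\end{equation}
Put $\Gamma(z,d):=2f(z)-f(z+d)-f(z-d)$, which is nondecreasing in $|d|$. The Lipschitz bound gives
\[
\Gamma(z,d_*)=\int_0^{d_*}\big(\theta(z+r)-\theta(z-r)\big)\,dr\ge\frac{\delta^2}{4M}.
\]
Also $\Gamma(z,d)\ge|d|-C$, by the superlinear decay of $f$. Combining the two bounds,
\begin{equation}\label{gap}
\Gamma(z,d)\ge c_1\delta^2(1+|d|)\qquad\text{for }|d|\ge d_*,
\end{equation}
with $c_1>0$ independent of $z$ and $\delta$.

\emph{Step 2: good environments.} By \eqref{p2p} and a union bound, there is an event $\Omega_T$ of probability at least $1-T^{-20}$ on which
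\begin{equation}\label{good}
|\log Z(s,x;s+\tau,y)-e_\tau(y-x)|\le C\tau^{3/4}\sqrt{\log(T+|x|+|y|)}\qquad\text{for all }x,y.
\end{equation}
We require this at the couplings $\beta$ and $2\beta$, for all dyadic blocks $[s,s+\tau]$ with $\tau\ge1$, and for the intervals $[0,1]$ and $[T-1,T]$.

\emph{Step 3: the top scale.} Outside an event of $\Q$-probability $T^{-20}$, the slope $z=\gamma_T/T$ belongs to $J$ and satisfies $|\theta(z)-h|\le\eta/4$. This is immediate in the point-to-point case. In the point-to-line case, apply Lemma \ref{L:most} to a smaller interval $J'$ around $[v_-,v_+]$, such that all points within some distance $\e$ of $J'$ have these two properties. The variable $\log\langle e^{\vartheta S_T}\rangle$ has mean $o(T)$ and is a difference of two log-partition functions. By Lemma \ref{L:basic}(b), it exceeds $\vartheta\e T/2$ with probability at most $e^{-c\sqrt T}$. Markov's inequality gives the claim.

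\emph{Step 4: bisection.} Work on $\Omega_T$, and let $\tau\ge\tau_0$. Condition the polymer on its positions at multiples of $2\tau$. Suppose that all its slopes $z$ over $2\tau$-blocks belong to $J$ and satisfy $|\theta(z)-h|\le\eta/2$. In particular these positions are $O(T)$.

Consider one such block $[s,s+2\tau]$, with endpoints $x$ and $x'=x+2\tau z$. The midpoint $y=x+\tau(z+d)$ has conditional density
\[
\frac{Z(s,x;s+\tau,y)\,Z(s+\tau,y;s+2\tau,x')}{Z(s,x;s+2\tau,x')}\le\exp\big(-\tau\Gamma(z,d)+C_2\tau\e_\tau(1+|d|)\big),
\]
where $\e_\tau:=\tau^{-1/6}+\tau^{-1/4}\sqrt{\log T}$. Here we used \eqref{good} and Proposition \ref{P:shape}(i). The constant $C_2$ does not depend on $C_0$.

Define $\delta_\tau$ by $c_1\delta_\tau^2=(C_2+1)\e_\tau$. Summing over dyadic scales,
\[
\sum_{\tau\ge\tau_0}\delta_\tau\lesssim\tau_0^{-1/12}+C_0^{-1/8}.
\]
We fix $C_0$ so that this sum is less than $\eta/4$ for large $T$. Apply Step 1 with $\delta=\delta_\tau$. Since $\tau\e_\tau\ge\log^2T$, \eqref{gap} shows that the conditional probability of $|d|>d_*$ is at most
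\[
\tau\int_\R e^{-\tau\e_\tau(1+|r|)}\,dr\le2Te^{-\log^2T}.
\]
Otherwise, by \eqref{small}, both new slopes belong to $J$, and $\theta$ has changed by at most $\delta_\tau$. Starting from Step 3, the bound $|\theta-h|\le\eta/2$ is therefore preserved down to scale $\tau_0$. There are at most $T$ bisections, so (R1) fails with $\Q$-probability $O(T^{-20})$.

\emph{Step 5: oscillations.} On $\Omega_T$, condition on the endpoints of a $\tau_0$-block of a path satisfying (R1). Apply \eqref{CS} with $\bP$ the law of the bridge. By \eqref{good}, \eqref{crude} and Proposition \ref{P:shape}(i), the exponential factor is at most $e^{C\tau_0}$. Let $\tau\in\{\tau_0,\tau_1\}$ and let $C_1$ be large. The bridge has an increment larger than $\frac12C_1\sqrt{\tau\tau_0}$ over a time at most $\tau$ with probability at most $C\tau_0e^{-cC_1^2\tau_0}$. Taking $C_1$ large enough and summing over the blocks gives (R2).
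\end{proof}

\section{The sharp variance bound}\label{S:var}

Two more lemmas are needed for Proposition \ref{P:upper}. The first bounds the energy of the polymer.

\begin{lemma}\label{L:energy}
We have $\Q[\|\nu_\gamma\|^2;\ \gamma\text{ regular}]=o(T\log T)$.
\end{lemma}

\begin{proof}
Write
\[
\|\nu_\gamma\|^2=2\int_0^Tdr\int_0^{T-r}p_r(\gamma_{s+r}-\gamma_s)\,ds.
\]
The pairs $(s,r)$ with $\gamma_{s+r}-\gamma_s\ge ar/2$ contribute $O(T)$. For a regular path, \eqref{ballistic} shows that these include all pairs with $r\ge r_2:=2L/a$. The pairs with $r\le r_1:=(\log T)^{7/4}$ contribute $O(T\sqrt{r_1})$.

Let $r_1<r<r_2$, and let $S(s,r)$ be the part of the sum $S_{\tau_1}$ coming from blocks contained in $[s,s+r]$. By (R2), for large $T$,
\[
\gamma_{s+r}-\gamma_s\ge a(r-2\tau_1)-2C_1\sqrt{\tau_0\tau_1}-S(s,r)\ge\tfrac34ar-S(s,r).
\]
Since $\int S(s,r)\,ds\le rS_{\tau_1}$, the set of $s$ with $\gamma_{s+r}-\gamma_s<ar/2$ has measure at most $4S_{\tau_1}/a$. Hence
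\[
\|\nu_\gamma\|^2\lesssim T\sqrt{r_1}+S_{\tau_1}\sqrt{r_2}\lesssim T(\log T)^{7/8}+S_{\tau_1}\log T,
\]
and Lemma \ref{L:most} gives the result.
\end{proof}

Let $F^x$ be the spatial translate of $F$, that is,
\[
F^x=\log\int Z(0,x;T,y)e^{h(y-x)}dy\qquad\text{or}\qquad F^x=\log Z(0,x;T,x+vT)+hvT.
\]
Write $\langle\cdot\rangle^x$ for the corresponding polymer measure.

\begin{lemma}\label{L:shift}
Uniformly in $|x|\le T^{1/5}$, we have $\|F^x-F\|_2\lesssim T^{2/5}$.
\end{lemma}

\begin{proof}
With probability $1-O(T^{-10})$, the event $\Omega_T$ occurs and regular paths carry at least half of the polymer measure. These paths have $|\gamma_1|\lesssim\log^2T$. For $|y|\lesssim\log^2T$, \eqref{good} and \eqref{crude} give
\[
\log Z(0,x;1,y)\ge\log Z(0,0;1,y)-CT^{2/5}.
\]
In the point-to-point case, the same comparison applies on $[T-1,T]$. By the Chapman--Kolmogorov identity, $F^x\ge F-CT^{2/5}$ on this event.

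The pairs $(F,F^x)$ and $(F^{-x},F)$ have the same law. Hence $|F^x-F|\le CT^{2/5}$ with probability $1-O(T^{-10})$. On the complementary event we use the Cauchy--Schwarz inequality and the bound $\|F^x-F\|_4\lesssim T^{3/4}$, which follows from Lemma \ref{L:basic}(b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:upper}]
Put $\rho=\log^5T$, $N=\lfloor T^{1/6}\rfloor$ and $\bar F=N^{-1}\sum_{k=1}^NF^{k\rho}$. By Lemma \ref{L:shift}, $\|\bar F-F\|_2=o(\sqrt T)$, so it suffices to bound $\Var\bar F$. Define the random measure
\[
\mu:=\frac1N\sum_{k=1}^N\big\langle\nu_\gamma1_{\{\gamma\text{ regular}\}}\big\rangle^{k\rho}.
\]
Lemmas \ref{L:basic}(a) and \ref{L:regular} give $\E\|D\bar F-\beta\mu\|^2\lesssim T^{-8}$. Let $O_s$ be the Ornstein--Uhlenbeck semigroup. By (G4) and \eqref{norm},
\begin{equation}\label{OU}
\Var\bar F=2\beta^2\int_0^\infty e^{-2s}\,\E\|O_s\mu\|^2\,ds+o(1).
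\end{equation}
Mehler's formula shows that $O_s\mu=\int\nu_\gamma\,\pi(d\gamma)$, for a random sub-probability measure $\pi$ on regular paths. Its squared norm is the integral of $p_{|t-t'|}(x-x')$ against $O_s\mu\otimes O_s\mu$. We split this integral into $I^{\rm far}_s$, where $|t-t'|>\rho$, and $I^{\rm near}_s$, where $|t-t'|\le\rho$.

\emph{The far part.} We have $L^2/\rho\to0$, and $O_s\mu$ has total mass at most $T$. By \eqref{ballistic} and Lemma \ref{L:green},
\begin{equation}\label{far}
I^{\rm far}_s\le(1+o(1))\,T/a,
\end{equation}
uniformly in $s$ and in the environment.

\emph{The near part.} The pairs with $|t-t'|\le\rho<|x-x'|$ contribute at most $T^2e^{-\rho/2}=o(1)$. Every other near pair lies in equal or neighbouring squares of the form $\Box_{ij}=[i\rho,(i+1)\rho)\times[j\rho,(j+1)\rho)$. Put $Y_{ij}:=\|1_{\Box_{ij}}\mu\|$, so that $\|1_{\Box_{ij}}O_s\mu\|\le O_sY_{ij}$. The kernel is nonnegative, so the Cauchy--Schwarz inequality in $\cH$ gives
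\[
I^{\rm near}_s\le9\sum_{i,j}(O_sY_{ij})^2+o(1).
\]
Let $\lambda=\tanh s$. Hypercontractivity and interpolation between $L^1$ and $L^2$ give $\|O_sY\|_2\le\|Y\|_1^\lambda\|Y\|_2^{1-\lambda}$. By H\"older's inequality,
\begin{equation}\label{near}
\E I^{\rm near}_s\le9\Big(\sum_{i,j}(\E Y_{ij})^2\Big)^{\lambda}\Big(\sum_{i,j}\E Y_{ij}^2\Big)^{1-\lambda}+o(1).
\end{equation}

Positivity of the kernel gives $\sum Y_{ij}^2\le\|\mu\|^2$. By Jensen's inequality and Lemma \ref{L:energy}, the second sum in \eqref{near} is therefore at most some $B_T$ with $T\le B_T=o(T\log T)$.

For the first sum, let $q_{ij}$ be the $\Q$-probability that $\gamma$ is regular and visits $\Box_{ij}$. By \eqref{ballistic}, $\sum_jq_{ij}\lesssim1$ for each $i$. Stationarity and \eqref{norm} give
\[
\E Y_{ij}\lesssim\frac{\rho^{3/4}}N\sum_{k=1}^Nq_{i,j-k}.
\]
Thus $\sup_j\E Y_{ij}\lesssim\rho^{3/4}/N$ and $\sum_j\E Y_{ij}\lesssim\rho^{3/4}$. There are $O(T/\rho)$ relevant values of $i$, so the first sum is $O(T\rho^{1/2}/N)$. For large $T$ this is at most $T^{-1/10}B_T$. It follows that
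\[
\int_0^\infty e^{-2s}\,\E I^{\rm near}_s\,ds\lesssim B_T\int_0^\infty e^{-2s}\,T^{-\frac1{10}\tanh s}\,ds+o(1)\lesssim\frac{B_T}{\log T}=o(T).
\]
Together with \eqref{OU} and \eqref{far}, this gives $\limsup T^{-1}\Var F\le\beta^2/a$. Finally let $a\uparrow v_-$.
\end{proof}

\section{The flat solution}\label{S:flat}

We turn to Theorem \ref{T:flat}, and write $F_t=\log\int Z(0,0;t,y)\,dy$, which has the law of $\log u_0(t,0)$. The idea is that good concentration makes it cheap to confine the polymer to a strip of width $o(\sqrt t)$. A confined polymer can then profit from a single density fluctuation for the whole time $t$.

\begin{lemma}\label{L:column}
Suppose that \eqref{hyp} holds with $\chi\in[1/2,3/4]$ and $\alpha\in(0,2]$. Then \eqref{tail} holds whenever $s\ge t^{(1+\chi)/2+\e}$ for some $\e>0$.
\end{lemma}

\begin{proof}
The upper bound is Lemma \ref{L:basic}(b). For the lower bound we may assume $\e<1/4$. Put $\sigma_\tau:=\tau^\chi\log^{1/\alpha}(2\tau)$.

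\emph{Step 1: the mean.} Use \eqref{split} with $w=0$ and $k=l=1$, and bound $Y$ by Lemma \ref{L:unif} with $\sigma=\tau^\chi$. The argument following \eqref{split} gives $\E F_{2\tau}\le2\E F_\tau+C\sigma_\tau$. By iteration,
\begin{equation}\label{meanflat}
\E F_\tau\ge\tau\Lambda(0)-C\sigma_\tau.
\end{equation}

\emph{Step 2: prescribing the direction.} Let $G^\pm(x)$ be the log-partition function of the paths on $[0,\tau]$ that start at $x$, stay within $K\tau$ of $x$, and satisfy $\pm(\gamma_\tau-x)\ge0$. Write $G^\pm=G^\pm(0)$. If $K$ is large, \eqref{CS} shows that $\max(G^+,G^-)\ge F_\tau-\log4$ with probability tending to one. By symmetry and \eqref{hyp}, there is $A$ such that for large $\tau$,
\[
\P(G^\pm\le\E F_\tau-A\tau^\chi)\le0.51,\qquad\P(G^\pm\le\E F_\tau+A\tau^\chi)\ge0.99.
\]
We now use Ehrhard's inequality in the manner of \cite{PV}. By Lemma \ref{L:basic}(c), these two bounds imply
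\[
\P\big(G^\pm\le\E F_\tau-(1+2r)A\tau^\chi\big)\le\Phi(1-2r)\qquad(r\ge0).
\]
The upper tail is controlled by \eqref{hyp}, since $G^\pm\le F_\tau$. Hence $|\E G^\pm-\E F_\tau|\lesssim\tau^\chi$, and Lemma \ref{L:unif} applies to $G^\pm(\cdot)$ with $\sigma=\tau^\chi$. With \eqref{meanflat}, we get
\begin{equation}\label{steer}
\E\inf_{|x|\le K\tau}\min\big(G^+(x),G^-(x)\big)\ge\tau\Lambda(0)-C\sigma_\tau.
\end{equation}

\emph{Step 3: confinement.} Let $n=\lceil t^{1/2+\e}\rceil$ and $\tau=t/n$. Let $G$ be the log-partition function of the paths on $[0,t]$ that start at $0$ and stay in $[-2K\tau,2K\tau]$. In each of the $n$ blocks, keep only the paths counted by $G^-$ if the starting position is nonnegative, and by $G^+$ otherwise. The positions at multiples of $\tau$ then stay in $[-K\tau,K\tau]$. By \eqref{steer} and Proposition \ref{P:shape}(ii),
\[
\E G\ge t\Lambda(0)-Cn\sigma_\tau\ge\E F_t-o(s).
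\]
Since $t^{3/4}=o(s)$, Lemma \ref{L:basic}(b) gives $G\ge\E F_t-o(s)$ with probability at least $1/2$.

\emph{Step 4: raising the density.} Let $\nu_0$ be the occupation measure of the zero path on $[0,t]$. Since $\tau=o(\sqrt t)$, every path counted by $G$ satisfies
\[
(\nu_0,\nu_\gamma)\ge\int_0^t\!\!\int_0^tp_{|r-r'|}(2K\tau)\,dr\,dr'=(1-o(1))\,\kappa t^{3/2}.
\]
Fix $\delta>0$, and shift $\Xi$ by $\varphi=(1+\delta)s\,\nu_0/(\beta\kappa t^{3/2})$. This increases $G$ by at least $(1+\delta-o(1))s$. Since $F_t\ge G$, for large $t$ the shifted field lies in the event $\{F_t\ge\E F_t+s\}$ with probability at least $1/2$. By (G6),
\[
\P(F_t\ge\E F_t+s)\ge\tfrac14\exp\big(-\tfrac12\|\varphi\|^2-\|\varphi\|\big),\qquad\|\varphi\|^2=\frac{(1+\delta)^2s^2}{\beta^2\kappa t^{3/2}}\to\infty.
\]
Letting $\delta\downarrow0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:flat}]
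Part (i) is Lemma \ref{L:column} with $\chi=3/4$ and $\alpha=2$. For (ii), Theorem \ref{T:order} forces $\chi\ge1/2$, and we may assume $\chi\le3/4$. Take $s=t^{(1+\chi)/2+\e}$ and compare \eqref{tail} with \eqref{hyp}. This gives
\[
\chi-\tfrac12+2\e\ge\alpha\Big(\frac{1-\chi}2+\e\Big).
\]
Letting $\e\downarrow0$ yields $(2+\alpha)\chi\ge1+\alpha$.
\end{proof}

\appendix

\section{Gaussian inequalities}\label{A:gauss}

The following standard facts can be found in \cite{Bog,Nua,Cha14}.
\begin{itemize}
\item[(G1)] If $G$ is an $R$-Lipschitz function of a standard Gaussian vector, then $\P(G-\E G\ge r)\le e^{-r^2/2R^2}$ for $r\ge0$.
\item[(G2)] (Ehrhard \cite{Ehr}.) If $G$ is a convex function of a Gaussian vector, then $r\mapsto\Phi^{-1}(\P(G\le r))$ is concave. This property passes to limits in law.
\item[(G3)] For $G\in\mathbb D^{1,2}$ and $\varphi\in\cH$, we have $\E[G\,\Xi(\varphi)]=\E(DG,\varphi)$.
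\item[(G4)] Define $O_s$ by Mehler's formula, $O_sG=\E[G(e^{-s}\Xi+\sqrt{1-e^{-2s}}\,\Xi')\mid\Xi]$, where $\Xi'$ is an independent copy of $\Xi$. For $G\in\mathbb D^{1,2}$, we have $\Var G=2\int_0^\infty e^{-2s}\E\|O_sDG\|^2ds$.
\item[(G5)] (Hypercontractivity.) We have $\|O_sG\|_2\le\|G\|_{1+e^{-2s}}$.
\item[(G6)] If the shifted field $\Xi+(\varphi,\cdot)$ lies in an event $A$ with probability at least $1/2$, then $\P(A)\ge\frac14\exp(-\frac12\|\varphi\|^2-\|\varphi\|)$. This follows from the Cameron--Martin formula and the bound $\P(\Xi(\varphi)\le\|\varphi\|)\ge3/4$.
\end{itemize}

\section{Heat kernel estimates}\label{A:heat}

\begin{lemma}\label{L:cont}
If $\gamma,\gamma'$ are continuous on $[0,t]$ and $\sup|\gamma-\gamma'|\le\delta$, then $\|\nu_\gamma-\nu_{\gamma'}\|^2\lesssim\delta^{1/2}t^{5/4}$.
\end{lemma}

\begin{proof}
For $|x-y|\le\delta$, we have $|p_r(x)-p_r(y)|\lesssim\min(r^{-1/2},\delta r^{-1})\le\delta^{1/2}r^{-3/4}$. Expand the square and integrate this bound over $[0,t]^2$.
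\end{proof}

The next estimate is the source of the constant in \eqref{var}.

\begin{lemma}\label{L:green}
Fix $a>0$. Let $\gamma$ be continuous on $[0,T]$, with $\gamma_t-\gamma_s\ge a(t-s)-L$ for all $s\le t$. If $\rho\to\infty$ and $L^2/\rho\to0$, then uniformly in $T$, $\gamma$ and $(t_0,x_0)\in\R^2$,
\[
\int_0^T1_{\{|t-t_0|>\rho\}}\,p_{|t-t_0|}(\gamma_t-x_0)\,dt\le\frac{1+o(1)}a.
\]
\end{lemma}

\begin{proof}
There is $t_*$ such that $|\gamma_t-x_0|\ge a|t-t_*|-L$ on $[0,T]$. Indeed, we can take a time at which $\gamma$ visits $x_0$. If there is none, we take $t_*=0$ when $\gamma>x_0$, and $t_*=T$ when $\gamma<x_0$.

For $\delta\in(0,1)$, put $a'=a\sqrt{1-\delta}$. Then $(\gamma_t-x_0)^2\ge a'^2(t-t_*)^2-L^2/\delta$. With $m=|t_*-t_0|$, the integral is therefore at most
\[
e^{L^2/(2\delta\rho)}\Big(\int_0^\infty p_r\big(a'(r-m)\big)\,dr+\int_\rho^\infty p_r(a'r)\,dr\Big).
\]
The first integral is the Green function of Brownian motion with drift $a'$, evaluated at the point $a'm\ge0$, and so equals $1/a'$. The second tends to zero. Let $\delta\downarrow0$ to conclude.
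\end{proof}

\end{document}
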